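\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ev}{{\rm ev}}

\begin{document}
\centerline{\bf Halving the Spinorial Drum:}
\centerline{\bf What the Dirac Operator Can and Cannot Hear}
\vskip.5truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A closed spin manifold is determined by its Dirac spectrum together with Connes' unitary invariant. I examine how much of this information is needed for a drum with a rim, under the chiral bag (infinite mass) boundary condition. The invariant restricted to an arbitrarily small open set determines the drum. Its chirality-preserving part determines exactly the double of the drum, and determines the drum itself unless the rim is totally geodesic. The exception occurs in every dimension $n\geq2$: the $n+1$ halves of an ellipsoid with distinct axes are non-isometric, real-analytic, positively curved balls with the same Dirac spectrum and the same local densities of states. The spectral action therefore determines neither the volume nor the topology of a boundary. It does not even detect whether there is one.
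\end{abstract}

\section{\sl The riddle}

{\sl Hearing the shape of a spinorial drum}: a problem in spectral geometry which becomes a physical one as soon as the action of gravity is taken to be a function of the Dirac spectrum.

Kac asked whether the frequencies of a membrane determine its shape~\cite{kac}. In her review of quantum gravity and cosmology, Sakellariadou~\cite{sak} puts this question to Noncommutative Geometry. She recalls that the answer is positive if the Dirac spectrum is supplemented by a unitary invariant. The underlying theorem is due to Connes~\cite{connes}. His invariant records the position of the algebra of measurable functions relative to the eigenspaces of the Dirac operator, much as the CKM matrix records the relative position of two bases of quark states.

That statement concerns a closed manifold, and it uses the invariant everywhere. A drum, however, has a rim, and an observer has access to only a small region. Boundaries also matter for gravity, since the spectral action with a chiral boundary condition produces the Gibbons--Hawking term~\cite{cc}.

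I will show that a small region suffices, and find exactly what is lost if one keeps only the part of the data that preserves chirality. One then hears the closed space made of two copies of the drum, but not the seam between them. If that space can be halved in two ways, two different drums can sound the same.

\section{\sl The riddle deepens}

The closest earlier results fall into four groups:
\begin{itemize}
\item Reconstruction:\\
The boundary control method~\cite{bel} recovers a manifold from waves. It has been applied to Dirac operators with data on the boundary~\cite{kl}, to connection Laplacians~\cite{kop}, and to closed manifolds with data on an open set, for functions~\cite{hlos} and for spinors~\cite{qu}. The proof of Theorem~\ref{t1} uses this method, and Belishev's idea of recovering an algebra of functions from the subspaces reached by waves. Here it has to be run on a double whose metric need not be smooth.
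\item Isospectral spinors:\\
Dirac isospectral closed manifolds include flat tori and nilmanifolds~\cite{ab}. Sunada's covering method~\cite{sunada} also applies to manifolds with boundary. Its examples are not simply connected, and their boundaries have equal volume.
\item Neutrino billiards:\\
For the Dirac operator with infinite mass boundary condition~\cite{bm}, the isospectrality of the classical planar drums~\cite{gww} has been found to fail~\cite{yu,dietz}. I know of no earlier isospectral pair of simply connected drums for this boundary condition, in any dimension.
\item Swapping boundary conditions:\\
Scalar drums with mixed Dirichlet--Neumann conditions can be made isospectral by a two-tile transplantation~\cite{jlnp,lpp}. Theorem~\ref{t2} uses the same $2\times2$ algebra. For spinors it is supplied by the Clifford relations, and the boundary condition is the same on the whole rim.
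\end{itemize}

To state the results, let me fix the setting. A {\sl drum} is a compact connected Riemannian manifold $N$ of dimension $n\geq2$ with smooth non-empty boundary, carrying a Hermitian bundle $E$ and a formally self-adjoint operator
\be
D=-i\sum_j\gamma(e_j)\nabla_{e_j}+\Psi~.
\ee
Here $(e_j)$ is an orthonormal frame, $\gamma(v)$ is Hermitian with $\gamma(v)^2=|v|^2$, and $\Psi$ is a smooth endomorphism. The bundle has a {\sl chirality} $\Gamma$, a Hermitian involution anticommuting with $D$. The basic example is the Dirac operator of a spin manifold, with the spinors doubled if $n$ is odd. Gauge and Higgs fields are allowed.

With $\nu$ the inward unit normal, the boundary condition is
\be
\chi\psi=\psi\quad\hbox{on }\partial N~,\qquad \chi=i\Gamma\gamma(\nu)~.
\ee
This is the infinite mass condition for $n=2$, the MIT bag condition for $n=3$, and the condition of Ref.~\cite{cc} for $n=4$. The involution $\chi$ anticommutes with $\Gamma$ and $\gamma(\nu)$, and commutes with $\gamma(v)$ for $v$ tangent to $\partial N$. On the $H^1$ sections obeying this condition, $D$ is a self-adjoint operator $D_N$ with compact resolvent. Sections in the domain of all its powers are smooth up to the boundary~\cite{bb}.

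Let $\Pi_\mu$ be the projection onto $\ker(D_N^2-\mu)$, and let $U$ be a non-empty open subset of the interior of $N$. Write $L^2(U)$ for the square-integrable sections over $U$, and define on this space
\be
K_\mu=1_U\Pi_\mu1_U~,\qquad K^\ev_\mu=\tfrac12\,(K_\mu+\Gamma K_\mu\Gamma)~.
\ee
If $U$ is the whole interior, the $K_\mu$ and the algebra $L^\infty(U)$, taken up to unitary equivalence, are the spectrum of $D_N^2$ and Connes' invariant for it. The {\sl local density of states} is $\rho_\mu(x)={\rm tr}\,\Pi_\mu(x,x)$. It is the analogue of the squared moduli of the CKM entries.

The {\sl double} $X$ of $N$ consists of two copies of $N$ glued along $\partial N$, with the length metric $d$. I identify $N$ with the first copy and write $r$ for the map exchanging the copies. On $L^2(X)=L^2(N)\oplus L^2(N)$ put
\be
D_X=D\oplus D~,\qquad \Gamma_X=\Gamma\oplus(-\Gamma)~,\qquad R(\psi_1,\psi_2)=(\psi_2,\psi_1)~.
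\ee
The domain of $D_X$ consists of the $H^1$ pairs with $\psi_2=\chi\psi_1$ on $\partial N$.

\begin{theorem}\label{t1}
Let $N,N'$ be drums and $U,U'$ non-empty open subsets of their interiors. Let $V:L^2(U)\to L^2(U')$ be unitary, with $VL^\infty(U)V^{-1}=L^\infty(U')$ and $V\Gamma=\Gamma'V$.
\begin{itemize}
\item[(a)] One has $VK_\mu^\ev=K_\mu'^{\,\ev}V$ for all $\mu$ if and only if there are an isometry $\Phi:X\to X'$ and a unitary extension $W:L^2(X)\to L^2(X')$ of $V$ such that
$$
WD_X^2=D_{X'}^2W~,\quad W\Gamma_X=\Gamma_{X'}W~,\quad WfW^{-1}=f\circ\Phi^{-1}
$$
for all $f\in C(X)$.
\item[(b)] If $VK_\mu=K'_\mu V$ for all $\mu$, then $N$ and $N'$ are isometric.
\item[(c)] If $\partial N$ is not totally geodesic, the conditions in (a) already imply that $N$ and $N'$ are isometric.
\end{itemize}
\end{theorem}

No smooth, or even continuous, identification of $U$ with $U'$ is assumed. Part (c) covers every smooth bounded Euclidean domain.

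To show that the exception in (c) is necessary, start from a smooth closed connected manifold $X$ with data $(E,D,\Gamma)$ as above. A {\sl mirror} of $X$ consists of:
\begin{itemize}
\item an isometric involution $r$, whose fixed set is a hypersurface cutting $X$ into two halves $N$ and $rN$;
\item a lift of $r$ to a smooth unitary involution $R$ of $E$, which commutes with $D$, anticommutes with $\Gamma$, and equals $\chi$ over $\partial N$.
\end{itemize}
The map $\psi\mapsto(\psi|_N,(R\psi)|_N)$ then identifies $X$, with its operators, with the double of the drum $N$.

\begin{theorem}\label{t2}
Let $(r_0,R_0)$ and $(r_1,R_1)$ be mirrors of $X$, with halves $N_0$ and $N_1$. Suppose that $r_0\neq r_1$, $r_0r_1=r_1r_0$ and $R_0R_1=-R_1R_0$. Then:
\begin{itemize}
\item[(i)] $D_{N_0}$ and $D_{N_1}$ are unitarily equivalent;
\item[(ii)] the two drums have the same operators $K_\mu^\ev$ on the interior of $N_0\cap N_1$, which is non-empty;
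\item[(iii)] there is a piecewise isometry $T:N_0\to N_1$, bijective up to null sets, with $\rho_\mu^{N_1}\circ T=\rho_\mu^{N_0}$ for all $\mu$.
\end{itemize}
\end{theorem}

I will call two drums with properties (i)--(iii) {\sl twins}. In the corollaries, $D$ is the untwisted spin Dirac operator.

\begin{corollary}\label{c1}
Let $n\geq2$ and $0<a_0<\dots<a_n$. The $n+1$ half-ellipsoids
$$
N_j=\Big\{x\in\mathbb R^{n+1}:\ \sum_k x_k^2/a_k^2=1~,\ x_j\geq0\Big\}
$$
are pairwise twins, and their boundaries have pairwise different volumes.
\end{corollary}

These drums are real-analytic balls of positive curvature. They can be arbitrarily close to the round hemisphere. On the other hand, the ratio of two boundary volumes tends to infinity as $a_n\to\infty$ with the other axes fixed.

\begin{corollary}\label{c2}
\begin{itemize}
\item[(a)] Any two compact connected orientable surfaces with the same Euler characteristic, each with at least two boundary circles, carry structures of twin drums.
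\item[(b)] For any closed connected oriented $3$-manifolds $Y_0,Y_1$, there are simply connected $4$-dimensional twins with boundaries $Y_0\#\overline Y_0$ and $Y_1\#\overline Y_1$.
\item[(c)] In every dimension $n\geq2$ there is a flat drum with the same Dirac spectrum as a closed flat spin manifold.
\end{itemize}
\end{corollary}

\section{\sl The riddle unravels}

\subsection{\sl The double}

For $(\psi_1,\psi_2)$ in the domain of $D_X$, the sections $\psi_1\pm\psi_2$ satisfy $\chi\psi=\pm\psi$ on the boundary. Hence $D_X$ is unitarily equivalent to $D_N\oplus(-\Gamma D_N\Gamma)$. It is therefore self-adjoint, with the same regularity properties as $D_N$. The definitions give
\be
RD_X=D_XR~,\qquad \Gamma_XD_X=-D_X\Gamma_X~,\qquad \Gamma_XR=-R\Gamma_X~.
\ee
Put $\iota\psi=(\psi,0)$. The isometry $(1+R)\iota/\sqrt2$ identifies $D_N$ with the restriction of $D_X$ to $\ker(R-1)$. If $\Pi^X_\mu$ are the spectral projections of $D_X^2$, it follows that
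$$
\Pi_\mu=\iota^*\Pi_\mu^X\iota+\iota^*\Pi^X_\mu R\,\iota~.
$$
The first term commutes with $\Gamma$ and the second anticommutes with it. Thus
\be\label{split}
K_\mu^\ev=1_U\Pi^X_\mu1_U~,\qquad K_\mu-K_\mu^\ev=1_U\Pi_\mu^XR\,1_U~.
\ee
A matrix anticommuting with $\Gamma$ is traceless, so
\be\label{dens}
\rho_\mu(x)={\rm tr}\,\Pi_\mu^X(x,x)~.
\ee
The reflected wave, which carries the information about the seam, is exactly the part of the data that flips chirality.

\subsection{\sl Waves across the seam}

I use the following unique continuation theorem, due to Tataru~\cite{tataru} and, for systems, to Eller, Isakov, Nakamura and Tataru~\cite{eint}.

\medskip\noindent
{\bf (UC)} {\sl Let $L$ be a second order operator on a vector bundle over a Riemannian manifold, with smooth coefficients and scalar principal symbol $|\xi|^2$. Let $u(s,x)$ be a smooth solution of $\partial_s^2u+Lu=0$. If, near a point of a smooth time-like hypersurface, $u$ vanishes on one side of the hypersurface, then $u$ vanishes in a neighbourhood of that point.}
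\medskip

Write $C(s)=\cos(sD_X)$, and $O_t=\{x:d(x,O)<t\}$ for $O\subset X$.

\begin{lemma}\label{waves}
For a non-empty open set $O\subset X$ and $t>0$, the closed span of $\{C(s)\phi:|s|<t,\ \phi\in L^2(O)\}$ is $L^2(O_t)$.
\end{lemma}

\begin{proof}
{\sl Finite speed.} A Lipschitz function $f$ on $X$ preserves the domain of $D_X$, and $[D_X,f]=-i\gamma(df)$ on each copy. Take $f=d(\cdot,O)$ and $\kappa>0$. Differentiating $\|e^{\kappa f}e^{isD_X}\phi\|^2$ in $s$ gives
$$
\|e^{\kappa f}e^{isD_X}\phi\|\leq e^{\kappa|s|}\|e^{\kappa f}\phi\|~,
$$
first on the domain and then for all $\phi$ by density. For $\phi\in L^2(O)$, letting $\kappa\to\infty$ shows that $C(s)\phi$ vanishes where $f>|s|$. So the span lies in $L^2(O_t)$.

Conversely, let $\phi$ be orthogonal to the span, so that $C(s)\phi=0$ on $O$ for $|s|<t$. I must show that $\phi=0$ on $O_t$. Convolve $C(s)\phi$ in $s$ with a mollifier supported in $(-\epsilon,\epsilon)$. The result $u=(u_1,u_2)$ takes values in the domain of every power of $D_X$. Hence each $u_j$ is a smooth solution of $\partial_s^2u_j+D^2u_j=0$ on $\mathbb R\times N$, and
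\be\label{trans}
u_2=\chi u_1~,\qquad Du_2=\chi Du_1\qquad\hbox{on }\mathbb R\times\partial N~.
\ee
For $x$ off the seam, let $\tau(x)$ be the supremum of the $T\in[0,t]$ such that $u$ vanishes on $(-T,T)$ times a neighbourhood of $x$.

{\sl Off the seam.} Suppose that $x$ lies in a geodesic normal ball about $p$ which avoids the seam. I claim that
\be\label{lip}
\tau(x)\geq\tau(p)-d(p,x)~.
\ee
Take $c>d(p,x)$ smaller than the radius of the ball, $|s_0|<\tau(p)-c$ and $\eta>0$. Put
$$
F(s,z)=d(p,z)+\sqrt{(s-s_0)^2+\eta^2}~.
$$
If the support of $u$ met the compact set $\{F\leq c\}$, then $F$ would attain its minimum over the intersection at some point $(s,z)$. There $z\neq p$, since $|s|<\tau(p)$. The level set of $F$ through this point is smooth and time-like, since $|\partial_sF|<1=|\nabla_zF|$, and $u$ vanishes on one side of it. This contradicts (UC). Letting $\eta\to0$, we get $u(s_0,z)=0$ for $d(p,z)<c$. Letting $c\to d(p,x)$ proves (\ref{lip}).

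Thus $\tau$ is $1$-Lipschitz in the interior of each copy. It extends continuously to functions $\tau_1,\tau_2$ on $N$, and $u_j(s,x)=0$ for $|s|<\tau_j(x)$.

{\sl At the seam.} Let $y\in\partial N$ and $T<\tau_1(y)$. Then $u_1$ vanishes near $y$ for $|s|<T$. By (\ref{trans}), $u_2$ and $Du_2$ vanish on the boundary near $y$ for these times. So does the normal derivative of $u_2$ and, by the equation, every higher derivative.

Extend $N$, $E$ and $D$ smoothly a little beyond $\partial N$, and extend $u_2$ by zero. This gives a smooth solution near $y$ for $|s|<T$. The argument for (\ref{lip}), applied with exterior points $p$ tending to $y$, gives $\tau_2(y)\geq T$. By symmetry, $\tau_1=\tau_2$ on $\partial N$.

Hence $\tau$ is $1$-Lipschitz on $X$. Since $\tau\geq t-\epsilon$ on $O$, the section $u(0)$ vanishes on $O_{t-\epsilon}$. Finally, $u(0)\to\phi$ in $L^2$ as $\epsilon\to0$.
\end{proof}

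Geodesics of $X$ may branch at the seam, so the distances to an open set need not separate points. The next lemma gets around this.

\begin{lemma}\label{dist}
Let $S\subset X$ contain a non-empty open subset of the interior of $N$. Suppose that $S$ contains every point of $X$ which is uniquely determined by its distances to the points of $S$. Then $S=X$.
\end{lemma}

\begin{proof}
Let $S^\circ$ be the interior of $S\cap{\rm int}\,N$, and let $y\in{\rm int}\,N$ lie in its closure. Choose $\delta$ so that each point of $B(y,\delta)$ is the centre of a normal ball of radius $2\delta$ in ${\rm int}\,N$. Given $z\in B(y,\delta)$, take $p\in S^\circ\cap B(y,\delta)$ with $p\neq z$. Take $q\in S^\circ$, $q\neq p$, on the radial geodesic from $p$ to $z$.

If $z'$ has the same distances to $p$ and $q$ as $z$, then
$$
d(p,q)+d(q,z')=d(p,z')=d(p,z)<2\delta~.
$$
So $z'$ lies on the same radial geodesic at the same distance from $p$, and $z'=z$. Thus $B(y,\delta)\subset S$. By connectedness, ${\rm int}\,N\subset S$.

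Now let $z$ belong to the closed second copy, and let $z'$ have the same distances to the points of $S$. Then $z'\notin{\rm int}\,N$, for otherwise $d(z,z')=d(z',z')=0$. By continuity, $z$ and $z'$ have the same distances to the points of $\partial N$. A boundary point nearest to $z$ is therefore also nearest to $z'$. Both $z$ and $z'$ are reached from it along the normal geodesic in the second copy, after the same length. So $z'=z$, and $z\in S$.
\end{proof}

\subsection{\sl Hearing the double}

\begin{proof}[Proof of Theorem~\ref{t1}(a)]
The existence of $W$ implies the equality of the even data, by (\ref{split}). Assume conversely that this equality holds.

{\sl Step 1: the unitary.} For $\phi,\psi\in L^2(U)$, Eq.~(\ref{split}) gives
$$
\langle C(s)\phi,C(s')\psi\rangle=\sum_\mu\cos(s\sqrt\mu)\cos(s'\sqrt\mu)\,\langle K_\mu^\ev\phi,\psi\rangle~.
$$
So the rule $WC(s)\phi=C'(s)V\phi$ preserves inner products. By Lemma~\ref{waves} with large $t$, it defines a unitary $W:L^2(X)\to L^2(X')$ extending $V$. The product formula for cosines gives $WC(s)=C'(s)W$, so $W$ intertwines $D_X^2$ and $D_{X'}^2$. It intertwines the chiralities because these commute with $C(s)$ and $C'(s)$.

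Let $\mathcal A$ be the set of real $f\in C(X)$ for which $WfW^{-1}$ is multiplication by a continuous function on $X'$. It is a closed algebra containing the constants. Call $p\in X$ {\sl resolved} if $\mathcal A$ separates $p$ from every other point.

{\sl Step 2: some points are resolved.} For real $f\in C_c^\infty(U)$, the operator $WfW^{-1}$ is multiplication by some $f'\in L^\infty(U')$, extended by zero. It preserves the common domain of the powers of $D_{X'}$. Applying it to smooth sections supported in ${\rm int}\,N'$ shows that $f'$ is smooth there.

Fix $f\neq0$, and choose a real $g'\in C_c^\infty(U')$ with $f'g'\neq0$. By symmetry, $g=W^{-1}g'W$ is a smooth function on ${\rm int}\,N$. For every real $k\in C_c^\infty(U)$, both $fgk$ and its conjugate $f'g'k'$ are continuous, with compact support in $U$ and $U'$ respectively. Hence $fgk\in\mathcal A$. All points of the non-empty open set $\{fg\neq0\}$ are therefore resolved.

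{\sl Step 3: if $p$ is resolved, then $d(p,\cdot)\in\mathcal A$.} Countably many functions of $\mathcal A$ vanishing at $p$ have no other common zero. A weighted sum of their squares is a function $f\in\mathcal A$, with $f\geq0$, vanishing only at $p$. Let $f'=WfW^{-1}$, and put $O=\{f<\epsilon\}$ and $O'=\{f'<\epsilon\}$.

The Borel functional calculus gives $WL^2(O)=L^2(O')$. Lemma~\ref{waves} then gives $WL^2(O_t)=L^2(O'_t)$ for all $t>0$. Since $d(\cdot,O)=\int_0^\infty(1-1_{O_t})\,dt$, we obtain
\be\label{dO}
W\,d(\cdot,O)\,W^{-1}=d'(\cdot,O')~.
\ee
Thus $d(\cdot,O)\in\mathcal A$. These functions converge uniformly to $d(\cdot,p)$ as $\epsilon\to0$.

{\sl Step 4: the isometry.} By Steps 2 and 3, Lemma~\ref{dist} applies to the set of resolved points. So $\mathcal A$ separates points, and by the Stone--Weierstrass theorem it contains all real continuous functions. The same argument applies to $W^{-1}$. Conjugation by $W$ is therefore an isomorphism $C(X)\to C(X')$, induced by a homeomorphism $\Phi$. In (\ref{dO}) we now have $O'=\Phi(O)$. Letting $\epsilon\to0$ gives $d(x,p)=d'(\Phi x,\Phi p)$.
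\end{proof}

\subsection{\sl Hearing the seam}

For the rest of Theorem~\ref{t1} it is enough to show that $\Phi r=r'\Phi$. Indeed, $\Phi$ then maps the fixed set $\partial N$ onto $\partial N'$, and so maps $N$ isometrically onto a copy of $N'$.

\begin{proof}[Proof of Theorem~\ref{t1}(b)]
The map $V$ intertwines the even and the odd parts of the $K_\mu$ separately. By (a) and the second formula in (\ref{split}), for $\phi,\psi\in L^2(U)$,
$$
\langle WR\phi,C'(s)V\psi\rangle=\langle R\phi,C(s)\psi\rangle=\langle R'V\phi,C'(s)V\psi\rangle~.
$$
By Lemma~\ref{waves}, $WR=R'W$ on $L^2(U)$. Since $R$ and $R'$ commute with $C(s)$ and $C'(s)$, this holds on all of $L^2(X)$. As $RfR=f\circ r$, we conclude that $\Phi r=r'\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(c)]
Let $\Sigma\subset\partial N$ be the non-empty open set on which the second fundamental form is non-zero. Suppose that $\Phi(y)\notin\partial N'$ for some $y\in\Sigma$. Near $\Phi(y)$ the space $X'$ is a smooth Riemannian manifold. There $\Phi r\Phi^{-1}$ is smooth by the Myers--Steenrod theorem, and its fixed set $\Phi(\partial N)$ is a totally geodesic hypersurface.

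Near $y$ and off the seam, $\Phi$ is a Riemannian isometry. It takes the hypersurfaces parallel to $\partial N$ to those parallel to $\Phi(\partial N)$. Passing to the limit, the second fundamental form of $\partial N$ vanishes at $y$, a contradiction.

Thus $\Phi(\Sigma)\subset\partial N'$, and $\Phi(\Sigma)$ is open in $\partial N'$ by invariance of domain. The isometry $\sigma=r\Phi^{-1}r'\Phi$ therefore fixes $\Sigma$ pointwise and locally preserves its two sides. It fixes the short normal geodesics issuing from $\Sigma$, and hence an open subset of ${\rm int}\,N$.

For any $x$, the points $x$ and $\sigma x$ have the same distances to the fixed points of $\sigma$. So Lemma~\ref{dist} applies to the fixed set, and $\sigma$ is the identity.
\end{proof}

\subsection{\sl Two mirrors}

\begin{proof}[Proof of Theorem~\ref{t2}]
Since $R_0$ and $R_1$ are anticommuting unitary involutions, the operator
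\be\label{had}
H=\frac{R_0+R_1}{\sqrt2}
\ee
is a unitary involution with $HR_0H=R_1$. It commutes with $D_X$, so it intertwines the restrictions of $D_X$ to $\ker(R_0-1)$ and $\ker(R_1-1)$. This proves (i).

The map $r_1$ preserves $\partial N_0$. If it exchanged the halves of $r_0$, its fixed set would lie in $\partial N_0$. The two reflections would then agree to first order at a point, and would be equal. So $r_1$ preserves $N_0$, and likewise $r_0$ preserves $N_1$. In particular, $N_0\cap N_1$ has a quarter of the volume of $X$. Statement (ii) now follows from (\ref{split}).

Let $T$ be the identity on $N_0\cap N_1$, and $r_0r_1$ on $N_0\setminus N_1$. By (\ref{dens}), both densities are restrictions of the function ${\rm tr}\,\Pi^X_\mu(x,x)$. This function is invariant under $r_0$ and $r_1$, which proves (iii).
\end{proof}

Let me now construct such mirrors. Let $X\subset\mathbb R^{n+1}$ be a closed connected embedded hypersurface with outward unit normal $\mathbf n$. Take anticommuting Hermitian involutions $\alpha_0,\dots,\alpha_n$ of size $2^{\lceil n/2\rceil}$, and write $\alpha(w)=\sum_jw_j\alpha_j$. Restricting the spinors of $\mathbb R^{n+1}$ gives the spinor bundle of $X$, doubled if $n$ is odd~\cite{baer}. It is the trivial bundle with
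\be\label{model}
\Gamma=\alpha(\mathbf n)~,\quad \gamma(v)=-i\alpha(\mathbf n)\alpha(v)~,\quad \nabla_v=\partial_v+\tfrac12\alpha(\mathbf n)\alpha(\partial_v\mathbf n)~.
\ee
Suppose that $X$ is invariant under the reflection $r_j:x_j\mapsto-x_j$, and put
\be
(R_j\psi)(x)=\alpha_j\,\psi(r_jx)~.
\ee
We have $\alpha_j\alpha(r_jw)\alpha_j=-\alpha(w)$ and $\mathbf n(r_jx)=r_j\mathbf n(x)$. So $R_j$ anticommutes with $\Gamma$. It commutes with $D$, since $\gamma$ and $\nabla$ are even in the $\alpha$'s.

Along $x_j=0$ the vector $\mathbf n$ is orthogonal to the $j$th coordinate vector, which is therefore the inward normal $\nu$ of $N_j=X\cap\{x_j\geq0\}$. By (\ref{model}), $\chi=\alpha(\nu)=\alpha_j$ there. Hence $(r_j,R_j)$ is a mirror. Any two such mirrors satisfy the hypotheses of Theorem~\ref{t2}.

\begin{proof}[Proof of Corollary~\ref{c1}]
The ellipsoid is invariant under every $r_j$, so its halves are twins. The boundary $\partial N_j$ is the ellipsoid in $\mathbb R^n$ with semi-axes $a_k$, $k\neq j$. For $i<j$, the solid bounded by $\partial N_j$ is congruent to a proper subset of the solid bounded by $\partial N_i$. Surface area is strictly monotone on convex bodies, so the boundary volumes differ.
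\end{proof}

\subsection{\sl The topology of the rim}

\begin{proof}[Proof of Corollary~\ref{c2}]
(a) Let the surfaces have genera $g_j$ and $b_j$ boundary circles, with $2\leq b_0\leq b_1$. Then $b_1-b_0$ is even. Write $g_1=2h+m-1$, with $h\geq0$ and $m\in\{1,2\}$.

On the boundary of the quadrant $\{x_0,x_1\geq0\}\subset\mathbb R^3$, draw $m$ disjoint simple closed curves. Let each cross the $x_2$-axis, with $2b_0$ crossings in total. Add $(b_1-b_0)/2$ further disjoint circles in the open wall $x_1=0$. Span all these curves by a connected embedded orientable surface $P$ of genus $h$ in the quadrant, chosen to be a product near the walls.

The four reflected copies of $P$ form a smooth closed surface $X$, whose halves $N_0$ and $N_1$ are twins. Each wall contains $b_0$ arcs of $\partial P$. So $N_0$ has $b_0$ boundary circles and $N_1$ has $b_0+(b_1-b_0)=b_1$. Both have Euler characteristic
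$$
2\Big(2-2h-m-\frac{b_1-b_0}{2}\Big)-b_0=2-2g_1-b_1~,
$$
as required.

(b) Every closed connected oriented $3$-manifold bounds a compact simply connected spin $4$-manifold~\cite{kaplan}. Choose such a manifold $P$ with boundary $Y_0\#\overline Y_1$. Make the connecting sphere a corner, so that it separates two faces $F_0$ and $F_1$, each a copy of $Y_j$ minus a ball.

Doubling along both faces gives a closed spin manifold $X$ with commuting reflections $r_0,r_1$. Its half $N_0$ is $P$ doubled along $F_1$, and $N_1$ is $P$ doubled along $F_0$. Thus $\partial N_j=Y_j\#\overline Y_j$. By van Kampen's theorem, $N_0$, $N_1$ and $X$ are simply connected. Give $X$ any invariant metric, and let $E$ be its spinor bundle.

It remains to lift the reflections. By Schur's lemma, the maps $A:E_x\to E_{r_jx}$ with $A\gamma(v)=\gamma(dr_jv)A$ form a line bundle over $X$. Its natural connection is flat, because $r_j$ is an isometry and the spinor curvature is Clifford multiplication by the Riemann tensor. Over the connected, totally geodesic hypersurface $\partial N_j$, the map $\chi_j$ is a parallel section of this line bundle. Since $X$ is simply connected, it extends to a global parallel section $R_j$.

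Being parallel, $R_j$ is unitary, commutes with $D$ and anticommutes with $\Gamma$. The maps $R_j^2$ and $(R_0R_1)^2$ are parallel and commute with Clifford multiplication, so they are constants. At a corner point $\nu_0\perp\nu_1$, and these constants are $\chi_j^2=1$ and $(\gamma(\nu_0)\gamma(\nu_1))^2=-1$. Hence $R_0$ and $R_1$ anticommute, and Theorem~\ref{t2} applies.

(c) On $X=\mathbb R^n/2\pi\mathbb Z^n$, take spinors antiperiodic in $x_1$ and $x_2$ and periodic in the other variables. Put
$$
(R\psi)(x)=i\Gamma\gamma(e_1)\,\psi(-x_1,x_2,\dots,x_n)~,\qquad (Z\psi)(x)=\psi(x+\pi e_1+\pi e_2)~.
$$
Then $R$ is a mirror with half $N=[0,\pi]\times T^{n-1}$. At $x_1=\pi$, the sign from antiperiodicity matches the reversal of the inward normal. Antiperiodicity also gives $Z^2=1$ and $RZ=-ZR$.

As in (\ref{had}), $(R+Z)/\sqrt2$ intertwines the restrictions of $D_X$ to $\ker(R-1)$ and $\ker(Z-1)$. The first restriction is $D_N$. The second is the Dirac operator of a spin structure on the closed torus $X/\langle\pi e_1+\pi e_2\rangle$.
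\end{proof}

\subsection{\sl The product space}

Theorem~\ref{t2} persists for the product of $X$ with a finite geometry. Let $F$ be a finite-dimensional Hilbert space with grading $\Gamma_F$. Take a gauge field $A$ commuting with $\Gamma_F$ and a Hermitian Higgs field $M$ anticommuting with it, both invariant under $r_0$ and $r_1$. On $E\otimes F$ consider
\be
D_A+\Gamma\otimes M~,
\ee
with the boundary condition defined by the total chirality $\Gamma\otimes\Gamma_F$.

The operators $R_j\otimes\Gamma_F$ commute with $D_A$. They commute with $\Gamma\otimes M$, since each tensor factor contributes one minus sign. They anticommute with each other and with the total chirality, and they equal $\chi_j\otimes\Gamma_F$ on $\partial N_j$. So they are again mirrors, and the two halves are twins. In particular, the spectral actions ${\rm Tr}\,f(D/\Lambda)$ of the halves agree exactly, for every cut-off function $f$ and every scale $\Lambda$.

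\section{\sl Epilogue}

To the question ``{\sl Can one hear the shape of a spinorial drum?}'' there are now three answers, depending on what is recorded. The unitary invariant on any small region determines the drum. Its chirality-preserving part determines the double, which fixes the drum unless the rim is totally geodesic. The spectrum does not determine the drum, even together with the local densities of states, and even for analytic balls close to a hemisphere.

For cosmology, Corollary~\ref{c2} gives simply connected Euclidean universes with the same spectral action, one bounded by $S^3$ and the other by $Y\#\overline Y$ for any chosen $Y$.

One may still ask ``{\sl Does the Dirac spectrum alone determine a domain of the Euclidean plane?}'' I have not settled this. Theorem~\ref{t1}(c) shows that two non-congruent smooth planar domains cannot be twins, so a counterexample would need a different mechanism.

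\end{document}
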